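\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,esint,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Homotopy classes in critical Sobolev spaces]{The distance between homotopy classes\\ in critical Sobolev spaces of arbitrary order}
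\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the directed distance between homotopy classes of $W^{n/p,p}$ maps from a closed $n$-manifold to a closed manifold. Its $p$-th power is the least energy of a bubble that turns one class into the other. This holds for all $1<p<\infty$, and for $p=1$ if the target is a round sphere. For self-maps of a sphere, it extends a theorem of Frank and Ivanisvili from $p=n$ to all exponents and settles two problems of Brezis, Mironescu and Shafrir. We also show that, in contrast to the case $p=n$, this energy need not be proportional to the difference of the degrees.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The critical homotopy classes}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $N\subset\R^\nu$ be a closed connected smooth submanifold. We study the spaces $W^{s,p}(M;N)$ with
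\[
 1\le p<\infty,\qquad s=\frac np=k+\sigma,\qquad k\in\{0,1,2,\dots\},\quad 0\le\sigma<1 .
\]
For open $\Omega\subset M$ put
\begin{equation}\label{eq:energy}
 E_M(u;\Omega):=
 \begin{dcases}
 \int_\Omega|\nabla^ku|^p\dd x&\text{if }\sigma=0,\\
 \int_\Omega\int_\Omega\frac{|\nabla^ku(x)-\nabla^ku(x')|^p}{|x-x'|^{n+\sigma p}}\dd x\dd x'&\text{if }\sigma>0,
 \end{dcases}
\end{equation}
and $|u|_{s,p}:=E_M(u;M)^{1/p}$. Here $\nabla^k$ is the $k$-th covariant derivative and tensors carry the Hilbert--Schmidt norm. In the second line, $M$ is isometrically embedded in a Euclidean space and tensors on $M$ are viewed as ambient tensors. The results do not depend on these conventions; see Remark~\ref{rem:norms}. For $\Omega\subset\R^n$ we write $E(u;\Omega)$ for the flat version of \eqref{eq:energy}, and $E(u):=E(u;\R^n)$. As $sp=n$, the energy $E$ is invariant under dilations.

The space $W^{s,p}(M;N)$ is the disjoint union of the sets $\E_\alpha$, where $\alpha$ is a homotopy class of continuous maps $M\to N$ and $\E_\alpha$ is the closure of the smooth maps in $\alpha$. We want to compute the directed distance
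\[
 \Dist(\E_\alpha,\E_\beta):=\sup_{f\in\E_\alpha}\ \inf_{g\in\E_\beta}|f-g|_{s,p}.
\]

A \emph{bubble} based at $y\in N$ is a smooth map $b:\R^n\to N$ that equals $y$ outside a compact set. For $\xi\in\pi_n(N,y)$ let
\[
 e(\xi):=\inf\{E(b): b\text{ is a bubble representing }\xi\}.
\]
Given a continuous $f\in\alpha$, a point $a\in M$ with a local orientation, and $\xi\in\pi_n(N,f(a))$, let $f\#_a\xi$ be obtained by making $f$ constant on a small ball around $a$ and inserting there a representative of $\xi$. Set
\begin{equation}\label{eq:omega}
 \omega(\alpha,\beta):=\inf\{e(\xi):\xi\in\pi_n(N,f(a)),\ f\#_a\xi\in\beta\},\qquad\inf\emptyset:=\infty .
\end{equation}
Under the hypothesis of the following theorem, this number is independent of $f$ and $a$ and is symmetric in $\alpha$ and $\beta$ (Lemma~\ref{lem:punctured}).

\begin{theorem}\label{thm:main}
Assume that $1<p<\infty$, or that $p=1$ and $N$ is a round sphere. Then, for all homotopy classes $\alpha$ and $\beta$,
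\[
 \Dist(\E_\alpha,\E_\beta)^p=\omega(\alpha,\beta).
\]
In particular, $\Dist(\E_\alpha,\E_\beta)=\Dist(\E_\beta,\E_\alpha)$.
\end{theorem}

The hypothesis cannot be dropped: for $p=1$ and a suitable target, the directed distance is not symmetric (Proposition~\ref{prop:asymmetric}).

If $M=N=\Sph^n$, the classes are labelled by the degree. Let $e_{n,p}(d)$ denote the infimum of $E$ over bubbles $\R^n\to\Sph^n$ of degree $d$.

\begin{corollary}\label{cor:spheres}
Let $M=N=\Sph^n$, $n\ge2$ and $1\le p<\infty$. Then, for all $d_1,d_2\in\Z$,
\[
 \sup_{f\in\E_{d_1}}\ \inf_{g\in\E_{d_2}}|f-g|_{n/p,p}^p=e_{n,p}(|d_1-d_2|).
\]
Moreover, there is $c_{n,p}>0$ such that $c_{n,p}|d|\le e_{n,p}(d)\le e_{n,p}(1)|d|$ for all $d\in\Z$.
\end{corollary}

Brezis, Mironescu and Shafrir asked whether the distance between $\E_{d_1}$ and $\E_{d_2}$ is symmetric, whether it depends only on $|d_1-d_2|$, and whether it is at least $c|d_1-d_2|^{1/p}$ \cite[Open Problems~1, 2 and 2$'$]{BMS16}. Together with the known results for $n=1$ and for $sp>n$, Corollary~\ref{cor:spheres} answers these questions affirmatively in all cases.

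For $p=n$ one has $e_{n,n}(d)=n^{n/2}|\Sph^n||d|$, and the corollary is the theorem of Frank and Ivanisvili \cite{FI26}. One might hope for a formula linear in $|d_1-d_2|$ for every $p$. There is none.

\begin{theorem}\label{thm:strict}
If $n\ge4$ is even, then $e_{n,2}(2d)<2e_{n,2}(d)$ for every $d\ne0$.
\end{theorem}

We do not evaluate $e_{n,p}(d)$ for $p\neq n$. This is a separate variational problem, which is delicate already for $n=1$; see \cite{MMS26}.

\subsection*{Background}
The directed distance between degree classes was introduced in \cite{BMS16}. That paper shows that it is infinite for $sp>n$ and $d_1\ne d_2$, that it is at most $C|d_1-d_2|^{1/p}$ for $sp=n$, and that it equals $2\pi|d_1-d_2|$ for $n=p=1$. Shafrir \cite{Sha18} proved that for $n=1<p$ it is the infimum of the seminorm on $\E_{d_1-d_2}$. For $s\le1$ the formula in Corollary~\ref{cor:spheres} takes this same form, by conformal invariance and Proposition~\ref{prop:closing}.

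Frank and Ivanisvili \cite{FI26} treated $W^{1,n}(\Sph^n;\Sph^n)$ for all $n\ge2$, thereby solving a problem of Brezis. By interpolation, their theorem also implies a lower bound $c|d_1-d_2|^{1/p}$ for $p<n$. As far as we know, for $n\ge2$ and $p\ne n$ neither an exact formula nor the symmetry was known.

For $s=1$ the number $\omega(\alpha,\beta)$ is the disparity energy of Detaille and Van Schaftingen \cite{DVS26}. They show that it is finite precisely when $\alpha$ and $\beta$ agree on an $(n-1)$-skeleton of $M$, a condition that does not involve $p$. They also identify it with the excess of their heterotopic energy over the Sobolev energy. Theorem~\ref{thm:main} shows that this excess is the $n$-th power of the directed distance for all $M$ and $N$.

\subsection*{Outline of the proof}
The upper bound (Section~\ref{sec:upper}) comes from inserting a concentrated bubble, as in \cite{BC83,BMS16}.

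For the lower bound we use the \emph{pinning} idea of \cite{FI26}, which has its origin in the zig-zag maps of \cite{BMS16,Sha18}. One constructs oscillating maps $F_j\in\alpha$ such that a bound on $|g_j-F_j|_{s,p}$ forces $g_j-F_j\to0$ in $L^1$. In \cite{FI26} the $F_j$ are small rotations of a fixed map $f_0$, and the bubbling theorem of \cite{DVS26} is applied to the projection of $f_0+g_j-F_j$ onto the sphere. Two obstacles arise in our setting.

First, when $s>1$, projecting a map that is uniformly close to $N$ is not an almost contracting operation for $E$. We therefore blow up $g_j-F_j$ itself, at every point and scale where the averages of $g_j$ leave a neighborhood of $N$ (Section~\ref{sec:bubbling}). The limits are automatically $N$-valued, and lower semicontinuity gives the sharp constant. Reading off topology from the set where averages leave $N$ is an idea of \cite{BBM05,VS20}; see \cite{MS23} for a related energy identity with $s\le1$.

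Second, small oscillations need not pin if $N$ has flat pieces. Our maps $F_j$ instead run through almost all of $N$ in every small ball. They do so at a logarithmic rate, so that they still disappear in every blow-up (Section~\ref{sec:pinning}).

These ingredients are combined in Section~\ref{sec:lower}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:strict} and the counterexample for $p=1$.

\section{Energy and homotopy}\label{sec:prelim}

Until the end of Section~\ref{sec:lower} we assume the hypothesis of Theorem~\ref{thm:main}. It enters only through Lemma~\ref{lem:e}(iii).

Fix $\delta_0>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth near $\{\dist(\cdot,N)\le2\delta_0\}$. Extend $\Pi$ from this set to a smooth, compactly supported map on $\R^\nu$. If two continuous maps stay within $\delta_0$ of $N$ and of each other, their projections are homotopic. For $u$ defined on $M$ or on $\R^n$ let
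\[
 u^\sharp(x,t):=\fint_{B_t(x)}u,\qquad
 \osc(u;x,t):=\fint_{B_t(x)}\fint_{B_t(x)}|u(z)-u(z')|\dd z\dd z'.
\]
If $u$ is $N$-valued, then $\dist(u^\sharp(x,t),N)\le\osc(u;x,t)$.

We use the following standard facts, in which $\Omega$ is $M$ or a smooth bounded domain in $\R^n$.
\begin{enumerate}[label=(F\arabic*)]
\item The norm of $W^{s,p}(\Omega)$ is equivalent to the $L^1$ norm plus the $p$-th root of the energy. The space embeds compactly into $L^1(\Omega)$ and, if $\sigma>0$, into $W^{k,p}(\Omega)$.
\item The map $u\mapsto\Pi(u)$ is continuous on $W^{s,p}(\Omega;\R^\nu)$. This is classical if $s<1$ or $s$ is an integer. Otherwise $W^{s,p}\subset W^{1,sp}$, and it is the composition theorem of \cite{BM01,MSh02}. (These papers treat scalar functions. Their bounds are polynomial in the argument, so the vector case follows by writing $\Pi$ as a Fourier integral.)
\item Smooth maps are dense in $W^{s,p}(M;N)$, and the sets $\E_\alpha$ form a partition of this space into open sets \cite{SU83,BN95}; see also \cite[Section~2]{BMS16}.
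\end{enumerate}

A bounded function $u$ on $\R^n$ has \emph{finite energy} if $u\in W^{s,p}_\loc$ and $E(u)<\infty$. For $p=1$ we only require that $D^nu$ be a finite measure, and we set $E(u;\Omega):=|D^nu|(\Omega)$. With this convention, a uniformly bounded sequence with locally bounded energies has a subsequence converging in $L^1_\loc$, and $E(\cdot\,;\Omega)$ is lower semicontinuous along it for every open $\Omega$.

If $u$ has finite energy, there is a finite measure $\mu_u$ on $\R^n$ with $E(u;\Omega)\le\mu_u(\Omega)$. It is the energy density if $\sigma=0$, and the marginal of the energy density if $\sigma>0$. This measure has no atoms. For $p=1$ the reason is that $D^{n-1}u\in BV_\loc$ and $n\ge2$.

Given $x_j\in M$ and $r_j\to0$, we call $\chi_j(z):=\exp_{x_j}(r_jO_jz)$ \emph{blow-up charts}; here $O_j:\R^n\to T_{x_j}M$ are linear isometries.

\begin{lemma}[Energy in blow-up charts]\label{lem:charts}
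If $h_j\circ\chi_j$ is bounded in $W^{s,p}(B_R)$, then for every open $\Omega\subset B_R$
\[
 E_M(h_j;\chi_j(\Omega))-E(h_j\circ\chi_j;\Omega)\to0 .
\]
The assumption holds for every $R$ if $h_j$ is bounded in $L^\infty(M)\cap W^{s,p}(M)$.
\end{lemma}

\begin{proof}
Let $\tilde h_j=h_j\circ\chi_j$. Expressing $\nabla^k$ in normal coordinates gives
\[
 r_j^k(\nabla^kh_j)\circ\chi_j=A_jD^k\tilde h_j+\sum_{l\le k}A_{j,l}D^l\tilde h_j ,
\]
where the $A_j$ are constant linear isometric embeddings and $A_{j,l}\to0$ in $C^1(\overline{B}_R)$. The sum tends to zero in $W^{\sigma,p}(B_R)$. Uniformly on $B_R$, the Jacobian of $\chi_j$ is $(1+o(1))r_j^n$ and $|\chi_j(z)-\chi_j(z')|=(1+o(1))r_j|z-z'|$. The powers of $r_j$ cancel because $sp=n$, and the first assertion follows.

For the second, the flat energies of $h_j\circ\exp_{x_j}$ on a ball of fixed radius are bounded. Now use dilation invariance and (F1).
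\end{proof}

\begin{lemma}[The bubble energy]\label{lem:e}
For $\xi,\xi'\in\pi_n(N,y)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e(-\xi)=e(\xi)$;
\item $e(\xi+\xi')\le e(\xi)+e(\xi')$;
\item $e(\xi)$ depends only on the free homotopy class of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compose with a reflection of $\R^n$. Next, for $u,v\in C_c^\infty(\R^n;\R^\nu)$ and $x_0\in\R^n$,
\begin{equation}\label{eq:BL}
 E\bigl(u+v((\cdot-x_0)/r)\bigr)\to E(u)+E(v)\qquad\text{as }r\to0 .
\end{equation}
This follows from the Brezis--Lieb lemma \cite{BL83}, since the energy density of the rescaled function has constant integral and tends to zero almost everywhere. Inserting a small copy of one bubble at a point outside the support of another, we obtain (ii).

For (iii), let $\gamma:[0,1]\to N$ be a smooth path, and let $\xi_t\in\pi_n(N,\gamma(t))$ be the transport of $\xi_0$ along $\gamma$. We must show that $e(\xi_0)=e(\xi_1)$. If $N$ is a round sphere, $\gamma$ is induced by a path of rotations, and rotations preserve $E$.

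Let $p>1$, and fix $\zeta\in C_c^\infty(\R^n;[0,1])$ with $\zeta=1$ on $B_1$. For $t,t'\in[0,1]$, the bubble $c=\gamma(t+(t'-t)\zeta)$ satisfies $E(c)\le C|t'-t|^p$. If $b$ represents $\xi_{t'}$, then $c+b(\cdot/r)-\gamma(t')$ represents $\xi_t$ for small $r$. By \eqref{eq:BL}, $e(\xi_t)\le e(\xi_{t'})+C|t'-t|^p$. Since $p>1$, the function $t\mapsto e(\xi_t)$ is constant.
\end{proof}

A \emph{punctured homotopy} from $f$ to $g$ is a continuous map
\[
 U:(M\times[0,1])\setminus\{z_1,\dots,z_I\}\to N,\qquad z_i\in M\times(0,1),\quad I\ge0,
\]
with $U(\cdot,0)=f$ and $U(\cdot,1)=g$. Its \emph{charge} at $z_i$ is the free homotopy class of its restriction to a small sphere around $z_i$. Charges are defined up to sign, so by Lemma~\ref{lem:e} the function $e$ is well defined on them.

\begin{lemma}[Punctured homotopies]\label{lem:punctured}
Let $U$ be a punctured homotopy from a map in $\alpha$ to a map in $\beta$. Let $f\in\alpha$ be continuous and $a\in M$. Then there are $\xi_1,\dots,\xi_I\in\pi_n(N,f(a))$, representing the charges of $U$ up to sign, such that $f\#_a(\xi_1+\dots+\xi_I)\in\beta$.

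Consequently, $\omega(\alpha,\beta)$ is the infimum over all such $U$ of the sum of $e$ over the charges. In particular, it is symmetric and independent of $f$ and $a$.
\end{lemma}

\begin{proof}
After attaching an ordinary homotopy to $U$, we may assume that $U(\cdot,0)$ is the flattened version of $f$, equal to $f(a)$ on a closed ball $D$ around $a$. A compactly supported diffeomorphism of the connected manifold $M\times(0,1)$ moves all punctures into the interior of $Z=D\times[0,1]$. This preserves the charges up to sign.

The restriction of $U$ to $\partial Z$ is constant on $D\times\{0\}$, and so defines $\xi\in\pi_n(N,f(a))$. The restriction of $U$ to the hypersurface
\[
 \bigl((M\setminus D)\times\{0\}\bigr)\cup\bigl(\partial D\times[0,1]\bigr)\cup\bigl(D\times\{1\}\bigr)\cong M
\]
is $f\#_a\xi$. The deformation $(x,t)\mapsto(x,\max\{t,\lambda\})$, $0\le\lambda\le1$, pushes this hypersurface onto $M\times\{1\}$ without meeting a puncture. Hence $f\#_a\xi\in\beta$. The punctured ball $Z\setminus\{z_1,\dots,z_I\}$ is homotopy equivalent to a wedge of $n$-spheres. By the Hurewicz theorem, $\partial Z$ is the sum, in its $n$-th homotopy group, of the suitably oriented small spheres around the $z_i$. This gives $\xi=\xi_1+\dots+\xi_I$.

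By Lemma~\ref{lem:e} it follows that $\omega(\alpha,\beta)\le\sum_i e(\xi_i)$. Conversely, the flattened $f$ and $f\#_a\xi$ are joined by a homotopy with a single puncture, of charge $\pm\xi$. To see this, keep the map fixed outside $D$ and extend it homogeneously from $\partial Z$ into $Z$.
\end{proof}

\section{The upper bound by bubble insertion}\label{sec:upper}

\begin{lemma}[Insertion]\label{lem:insertion}
Let $f\in C^\infty(M;N)$ and $a\in M$, and let $b$ be a bubble representing $\xi\in\pi_n(N,f(a))$. For small $r>0$ there are smooth maps $g_r$, homotopic to $f\#_a\xi$ and equal to $f$ outside $B_r(a)$, such that $|g_r-f|_{s,p}^p\to E(b)$ as $r\to0$.
\end{lemma}

\begin{proof}
Put $y=f(a)$. After a dilation, $b=y$ outside $B_{1/2}$. Let $\chi_r$ be the oriented blow-up chart at $a$ of scale $r$. Define $g_r$ on $B_r(a)$ by
\[
 g_r\circ\chi_r:=\Pi(f\circ\chi_r+b-y),
\]
and let $g_r:=f$ elsewhere. Since $f\circ\chi_r\to y$ in $C^\infty(\overline B_1)$, the map $g_r$ is smooth, $N$-valued and homotopic to $f\#_a\xi$ for small $r$. Moreover, $(g_r-f)\circ\chi_r$ is supported in $\overline B_{1/2}$ and converges smoothly to $b-y$.

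Lemma~\ref{lem:charts} gives $E_M(g_r-f;B_{Rr}(a))\to E(b;B_R)$ for each $R\ge2$. If $\sigma=0$ we are done. If $\sigma>0$, the pairs $(x,x')$ not yet counted contribute at most $Cr^{n-kp}(Rr)^{-\sigma p}=CR^{-\sigma p}$, and we let $R\to\infty$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $f\in\E_\alpha$ we have $\inf_{g\in\E_\beta}|f-g|_{s,p}^p\le\omega(\alpha,\beta)$.
\end{proposition}

\begin{proof}
A smooth $f$ may be used in \eqref{eq:omega}, by Lemma~\ref{lem:punctured}. For such $f$ the claim follows from Lemma~\ref{lem:insertion}. The general case follows by density, since $f\mapsto\inf_{g\in\E_\beta}|f-g|_{s,p}$ is $1$-Lipschitz.
\end{proof}

\section{Bubbling over an oscillating background}\label{sec:bubbling}

\subsection{Maps of finite energy}
Let $\Hh:=\R^n\times(0,\infty)$ and $Q_R:=\overline B_R\times[1/R,R]$. Let $\varphi_\eps$ be a standard mollifier supported in $B_\eps$.

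\begin{lemma}\label{lem:finite}
Let $b:\R^n\to N$ have finite energy.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\osc(b;x,t)\to0$ as $(x,t)$ leaves every compact subset of $\Hh$.
\item If $\osc(b;0,1)\ge\delta_0$, then $E(b)\ge c_0$, where $c_0>0$ does not depend on $b$.
\item With $b_\eps=b*\varphi_\eps$, we have $\Pi(b_\eps)-b_\eps\to0$ in $W^{s,p}_\loc$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(x_m,t_m)$ leave every compact subset of $\Hh$, and put $b_m(z)=b(x_m+t_mz)$. Along a subsequence, $b_m$ converges in $L^1_\loc$ and one of two cases occurs.
\begin{itemize}
\item $t_m\to0$. Then $\mu_b(x_m+t_mK)\to0$ for every compact $K$, because $\mu_b$ is finite and has no atoms.
\item $\inf t_m>0$ and $-x_m/t_m\to z_*\in\R^n\cup\{\infty\}$. Then $\mu_b(x_m+t_mK)\to0$ for every compact $K\not\ni z_*$, because these sets escape to infinity.
\end{itemize}
Thus the limit has zero energy on every ball that avoids a certain point. As $n\ge2$, it is a polynomial, and being bounded, it is constant. Hence $\osc(b;x_m,t_m)=\osc(b_m;0,1)\to0$.

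(ii) In the same way, $E(b_m)\to0$ implies $\osc(b_m;0,1)\to0$ for any sequence of $N$-valued maps $b_m$.

(iii) For $p>1$ we have $b_\eps\to b$ in $W^{s,p}_\loc$, and (F2) applies. Let $p=1$. By the Sobolev inequality, $D^lb\in L^{n/l}_\loc$ for $1\le l\le n-1$. Compactly supported functions satisfy $\|u\|_{L^\infty}\le|D^nu|(\R^n)$. We apply this to a cutoff of $b-b^\sharp(x,2r)$ and use the inequalities of H\"older and Poincar\'e to get
\[
 \|b-b^\sharp(x,2r)\|_{L^\infty(B_r(x))}\le C|D^nb|(B_{2r}(x))+C\sum_{l=1}^{n-1}\|D^lb\|_{L^{n/l}(B_{2r}(x))}.
\]
The right side tends to zero with $r$, locally uniformly in $x$. Hence $b$ is continuous and $b_\eps\to b$ locally uniformly.

Let $\Theta=\Pi-\mathrm{id}$, so that $\Theta(b_\eps)\to0$ locally uniformly. By the chain rule,
\[
 D^n(\Theta(b_\eps))=\Theta'(b_\eps)D^nb_\eps+T(b_\eps),
\]
where $T(v)$ is a sum of terms $\Theta^{(m)}(v)[D^{l_1}v,\dots,D^{l_m}v]$ with $1\le l_i\le n-1$ and $\sum l_i=n$. By H\"older's inequality, $T(b_\eps)\to T(b)$ in $L^1_\loc$. Passing to the limit in distributions gives $\Theta'(b)D^nb=-T(b)$. Therefore
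\[
 D^n(\Theta(b_\eps))=\bigl[\Theta'(b_\eps)\,(D^nb*\varphi_\eps)-(\Theta'(b)D^nb)*\varphi_\eps\bigr]+\bigl[T(b_\eps)-T(b)*\varphi_\eps\bigr].
\]
Both brackets tend to zero in $L^1_\loc$; for the first this follows from the continuity of $b$. Now use (F1).
\end{proof}

By (i), for large $R$ the map $b^\sharp$ stays within $\delta_0$ of $N$ outside the interior of $Q_R$. Let $\langle b\rangle$ be the free homotopy class of $\Pi\circ b^\sharp$ on the $n$-sphere $\partial Q_R$, oriented so that its bottom face has the orientation of $\R^n$. This class is independent of large $R$. It is unchanged by dilations of $b$ and by uniformly small perturbations of $b$. If $b$ is continuous on $\R^n\cup\{\infty\}$, then $b^\sharp$ extends continuously to the compactified half-space, and $\langle b\rangle$ is the usual class of $b$.

The next proof uses averages with a variable radius, a device from \cite{SU83,BPVS15}.

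\begin{proposition}[Approximation by bubbles]\label{prop:closing}
Let $b:\R^n\to N$ have finite energy. Then there are bubbles in the free class $\langle b\rangle$ that converge to $b$ in $L^1_\loc$ and whose energies have limit superior at most $E(b)$. In particular, $e(\langle b\rangle)\le E(b)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} As in the proof of Lemma~\ref{lem:finite}(i), there are $R_m\to\infty$ such that $u_m:=b(R_m\,\cdot)$ converges in $L^1_\loc$ to a constant $y\in N$. By Lemma~\ref{lem:finite}(iii), we can choose $\eps_m$ with $\eps_mR_m\to0$ such that $v_m:=u_m*\varphi_{\eps_m}$ satisfies
\begin{equation}\label{eq:inner}
 \|\Pi(v_m)-v_m\|_{W^{s,p}(B_2)}\to0 .
\end{equation}
By Lemma~\ref{lem:finite}(i),
\[
 \theta_m:=\sup\{\osc(u_m;x,t):\ t\le\eps_m\ \text{ or }\ |x|\ge2\ \text{ or }\ t\ge1\}\to0 .
\]
Fix $\tau\in C^\infty(\R^n;[0,\frac14])$ with $\tau=0$ on $B_2$, $\tau=\frac14$ outside $B_3$, and $|D\tau|\le\frac12$. Fix $\zeta\in C_c^\infty(B_5;[0,1])$ with $\zeta=1$ on $B_4$. Put
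\[
 w_m(x):=\fint_{B_1}v_m(x+\tau(x)z)\dd z,\qquad c_m:=\Pi\bigl(y+\zeta(w_m-y)\bigr).
\]

\emph{Step 2: The homotopy class.} Let $t_m(x)=\eps_m+\tau(x)$. The value $w_m(x)$ is an average of $u_m$ against a probability density supported in $B_{t_m(x)}(x)$ and bounded by $Ct_m(x)^{-n}$. Hence
\[
 |w_m(x)-u_m^\sharp(x,t_m(x))|\le C\theta_m,\qquad\dist(w_m(x),N)\le C\theta_m .
\]
Also, $u_m^\sharp\to y$ uniformly on $\overline B_5\times[\frac14,1]$, so $w_m\to y$ uniformly on $\overline B_5\setminus B_3$. Thus $c_m$ is a bubble based at $y$ for large $m$.

Consider the topological ball $G_m=\{(x,t):|x|\le5,\ t_m(x)\le t\le1\}$. Outside its interior we have $\osc(u_m;x,t)\le\theta_m$. Therefore $\Pi\circ u_m^\sharp$ on $\partial G_m$ represents $\langle u_m\rangle=\langle b\rangle$. On $\partial G_m$ this map is uniformly close to the map that equals $c_m(x)$ at $(x,t_m(x))$ and equals $y$ on the top and the side. So $c_m$ belongs to $\langle b\rangle$.

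\emph{Step 3: The energy.} Let $A=B_6\setminus\overline B_1$ and $A'=B_7\setminus\overline B_{1/2}$. By Jensen's inequality,
\[
 E(v_m)\le E(b),\qquad E(v_m;A')\le\mu_b(\R^n\setminus B_{R_m/4})\to0 .
\]
Hence $v_m\to y$ in $W^{s,p}(A')$ by (F1). For $|z|\le1$, the maps $x\mapsto x+\tau(x)z$ are diffeomorphisms of $\R^n$ that send $A$ into $A'$. Their derivatives, and those of their inverses, are bounded uniformly in $z$. Hence $w_m\to y$ in $W^{s,p}(A)$, and by (F2) also $c_m\to y$ in $W^{s,p}(A)$.

Let $\bar v_m=y+\zeta(v_m-y)$. The difference $c_m-\bar v_m$ vanishes outside $B_5$. It tends to zero in $W^{s,p}(A)$ and, by \eqref{eq:inner}, in $W^{s,p}(B_2)$. A partition of unity gives $E(c_m-\bar v_m)\to0$. Furthermore,
\[
 E(\bar v_m;B_4)\le E(b),\qquad E(\bar v_m;\R^n\setminus\overline B_3)\to0 .
\]
If $\sigma>0$, it remains to count the pairs with one point in $\overline B_3$ and the other outside $B_4$. They contribute at most $C\|D^k(\bar v_m-y)\|_{L^p(\R^n)}^p$, which tends to zero by the compactness in (F1). Thus $\limsup E(c_m)\le E(b)$.

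Finally, $c_m(\cdot/R_m)=\Pi(b*\varphi_{\eps_mR_m})$ on $B_{2R_m}$, so these rescaled bubbles converge to $b$ in $L^1_\loc$.
\end{proof}

\subsection{The bubble decomposition}
In the next statement, no bound is assumed on the energy of $F_j$ or of $g_j$.

\begin{proposition}[Bubbling]\label{prop:bubbling}
Let $F_j,g_j\in C^\infty(M;N)$ and $h_j=g_j-F_j$. Assume that $h_j\to0$ in $L^1$, that $|h_j|_{s,p}^p\to L<\infty$, and that
\begin{equation}\label{eq:flat}
 \lim_{r\to0}\ \limsup_{j\to\infty}\ \sup_{x\in M,\ t\le r}\osc(F_j;x,t)=0 .
\end{equation}
Then there are $I\ge0$ and nonconstant maps $b_1,\dots,b_I:\R^n\to N$ of finite energy with
\begin{equation}\label{eq:sum}
 \sum_{i=1}^IE(b_i)\le L ,
\end{equation}
such that for infinitely many $j$ there is a punctured homotopy from $g_j$ to $F_j$ with charges $\pm\langle b_1\rangle,\dots,\pm\langle b_I\rangle$.
\end{proposition}

\begin{proof}
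We pass to subsequences freely. Fix $r_0$ below the injectivity radius such that $\osc(F_j;x,t)\le\delta_0/2$ for all $x$, all $t\le r_0$ and all large $j$. Let
\[
 S_j:=\{(x,t)\in M\times(0,r_0]:\dist(g_j^\sharp(x,t),N)\ge\delta_0\}.
\]
Since $h_j\to0$ in $L^1$,
\begin{equation}\label{eq:top}
 g_j^\sharp-F_j^\sharp\to0\quad\text{uniformly on }M\times[r,r_0]\text{ for every }r>0 .
\end{equation}

\emph{Step 1: Profiles.} Let $(x_j,r_j)\in S_j$. By \eqref{eq:top}, $r_j\to0$. Let $\chi_j$ be corresponding blow-up charts. By \eqref{eq:flat}, a subsequence of $F_j\circ\chi_j$ converges in $L^1_\loc$ to a constant $y$. By Lemma~\ref{lem:charts} and (F1), a subsequence of $h_j\circ\chi_j$ converges in $L^1_\loc$ as well. Thus $g_j\circ\chi_j\to b$ and $h_j\circ\chi_j\to b-y$ for some $b:\R^n\to N$.

Lemma~\ref{lem:charts} and lower semicontinuity give
\begin{equation}\label{eq:lsc}
 E(b;\Omega)\le\liminf_{j\to\infty}E_M(h_j;\chi_j(\Omega))
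\end{equation}
for every bounded open $\Omega$. In particular, $b$ has finite energy. The rescaled metrics converge to the Euclidean one, so
\begin{equation}\label{eq:sharpconv}
 g_j^\sharp(\chi_j(z),r_jt)\to b^\sharp(z,t)\quad\text{locally uniformly in }\Hh .
\end{equation}
Hence $\dist(b^\sharp(0,1),N)\ge\delta_0$, and $E(b)\ge c_0$ by Lemma~\ref{lem:finite}(ii).

\emph{Step 2: Energies of separated profiles add.} Call two sequences $(x_j,r_j)$ and $(x_j',r_j')$ \emph{separated} if
\[
 \frac{r_j}{r_j'}+\frac{r_j'}{r_j}+\frac{d(x_j,x_j')}{r_j+r_j'}\to\infty .
\]
Let $(x_j^i,r_j^i)\in S_j$, $1\le i\le I$, be pairwise separated, with charts $\chi_j^i$ and profiles $b_i$. We claim that \eqref{eq:sum} holds.

Say that $l$ lies inside $i$ if $r_j^l/r_j^i\to0$ and $(\chi_j^i)^{-1}(x_j^l)$ converges to a point $z_{il}\in\R^n$. Along a subsequence, for any two distinct indices $i,l$, either one lies inside the other or $d(x_j^i,x_j^l)/(r_j^i+r_j^l)\to\infty$. For fixed $R$ let
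\[
 \Omega_i:=B_R\setminus\bigcup_{l\text{ inside }i}\overline B_{1/R}(z_{il}).
\]
The sets $\chi_j^i(\Omega_i)$ are pairwise disjoint for large $j$. Hence $\sum_iE_M(h_j;\chi_j^i(\Omega_i))\le|h_j|_{s,p}^p$, and \eqref{eq:lsc} gives $\sum_iE(b_i;\Omega_i)\le L$. As $R\to\infty$, the set $\Omega_i$ increases to the complement of a finite set. Since $\mu_{b_i}$ has no atoms, \eqref{eq:sum} follows. In particular, $I\le L/c_0$.

\emph{Step 3: Exhaustion.} For a family as in Step 2, put
\[
 Q_j^i(R):=\overline B_{Rr_j^i}(x_j^i)\times[r_j^i/R,\,Rr_j^i].
\]
Suppose there is no $R$ such that the interiors of these boxes cover $S_j$ for all large $j$. Then a diagonal argument yields, along a subsequence, points of $S_j$ that form a sequence separated from all the given ones. We add it to the family. Starting from the empty family, this process must stop, because $I\le L/c_0$.

We thus obtain a family and a number $R$ such that the interiors of the $Q_j^i(R)$ cover $S_j$ for large $j$. Enlarge $R$ so that each $\langle b_i\rangle$ can be computed on $\partial Q_R$.

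\emph{Step 4: The homotopy.} For large $j$ the boxes lie in $M\times(0,r_0)$, and they are pairwise disjoint by separation. On the complement of their interiors in $M\times[0,r_0]$, the map $\Pi\circ g_j^\sharp$ is continuous and $N$-valued, and it equals $g_j$ at $t=0$. By \eqref{eq:sharpconv}, its class on $\partial Q_j^i(R)$ is $\pm\langle b_i\rangle$. Extend it homogeneously to each box minus its center.

At $t=r_0$ this map is homotopic to $\Pi\circ F_j^\sharp(\cdot,r_0)$, by \eqref{eq:top}. The latter is homotopic to $F_j$ through the maps $\Pi\circ F_j^\sharp(\cdot,t)$. Concatenation gives the required punctured homotopy.
\end{proof}

\section{The logarithmic pinning construction}\label{sec:pinning}

In this section we build maps that pin and yet satisfy \eqref{eq:flat}. Fix $r_1$ below the injectivity radius of $M$.

\subsection{Sweeping the target}

\begin{lemma}\label{lem:sweep}
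For every $\eps>0$ there is a smooth map $\Phi:[0,1]\times N\to N$ with $\Phi(0,\cdot)=\mathrm{id}$ such that every curve $\Phi(\cdot,y)$ is $\eps$-dense in $N$. Moreover, if $y\in N$ and $h\in\R^\nu$ satisfy $\Phi(\lambda,y)+h\in N$ for all $\lambda\in[0,1]$, then $|h|\le\eps$.
\end{lemma}

\begin{proof}
For $(y,y')\in N\times N$ there is a smooth isotopy from the identity to a diffeomorphism $T$ with $T(y)=y'$. Then $|T(z)-z'|<\eps$ for all $(z,z')$ near $(y,y')$. Cover $N\times N$ by finitely many such neighborhoods, and run the corresponding isotopies forth and back, one after the other. This defines $\Phi$.

For the last assertion, let $y'$ maximize $z\mapsto z\cdot h$ on $N$, and choose $\lambda$ with $|\Phi(\lambda,y)-y'|\le\eps$. Then
\[
 y'\cdot h\ge(\Phi(\lambda,y)+h)\cdot h\ge y'\cdot h-\eps|h|+|h|^2 .\qedhere
\]
\end{proof}

\subsection{A slowly varying profile}

\begin{lemma}\label{lem:profile}
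Let $0<\eta<1$. For small $\delta>0$ there are $\phi_\delta\in C^\infty(M;[0,1])$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With $C$ depending only on $M$, for all $x\in M$,
\[
 t\fint_{B_t(x)}|\nabla\phi_\delta|\le C\eta\quad(t\le\delta),\qquad
 \fint_{B_t(x)}\phi_\delta\le C\eta\quad(\delta\le t\le r_1).
\]
\item For $\lambda\in[0,1]$ and $\rho>0$ let $Z_\delta=\{|\phi_\delta-\lambda|<\rho\}$. There is $c>0$ such that $\liminf_{\delta\to0}\int_{Z_\delta}G\ge c\int_MG$ for all nonnegative $G\in L^1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_0$ be smooth, with $\psi_0=0$ on $(-\infty,0]$, $\psi_0=1$ on $[2,\infty)$ and $0\le\psi_0'\le1$. Put $\psi(r)=\psi_0(\eta\log\frac1{3r})$. Then $\psi=1$ near $0$, $\psi=0$ on $[\frac13,\infty)$, and
\[
 |\psi'(r)|\le\frac\eta r,\qquad\psi(r)\le\eta\log^+\frac1{3r}.
\]
Let $A_\delta$ be a maximal $\delta$-separated subset of $M$, and set $\phi_\delta(x):=\psi(\dist(x,A_\delta)/\delta)$. The balls $B_{\delta/2}(a)$, $a\in A_\delta$, are disjoint, so $\phi_\delta$ is smooth.

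A ball of radius $t\le\delta$ meets boundedly many of these balls. On each of them, $|\nabla\phi_\delta|\le\eta/d(\cdot,a)$. Since $n\ge2$, we have $\fint_{B_t(x)}d(\cdot,a)^{-1}\le C/t$, which proves the first bound in (i). A ball of radius $t\ge\delta$ meets at most $C(t/\delta)^n$ of the balls, and $\int_{B_{\delta/2}(a)}\phi_\delta\le C\eta\delta^n$. This proves the second bound.

The set $\{|\psi-\lambda|<\rho\}$ contains a subinterval of $(0,\frac13)$. So $Z_\delta$ contains an annulus of volume at least $c'\delta^n$ in every $B_{\delta/2}(a)$, with $c'>0$ independent of $\delta$. By maximality of $A_\delta$, every ball $B_{2\delta}(x)$ contains some $B_{\delta/2}(a)$. Therefore $|Z_\delta\cap B_{2\delta}(x)|\ge c'\delta^n$. Multiplying by $G(x)$ and integrating gives (ii) for continuous $G$. The general case follows by density.
\end{proof}

\subsection{Pinning}

\begin{proposition}[Pinning]\label{prop:pinning}
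Every homotopy class $\alpha$ contains smooth maps $F_j$, $j\ge1$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\osc(F_j;x,t)\le Ct+1/j$ for $x\in M$ and $t\le r_1$, with $C$ independent of $j$;
\item if $g\in W^{s,p}(M;N)$ and $|g-F_j|_{s,p}\le j$, then $\fint_M|g-F_j|\le2/j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth $f_0\in\alpha$ and an integer $j$. Take $\Phi$ from Lemma~\ref{lem:sweep} with $\eps=1/j$, and let $\Lambda$ be its Lipschitz constant. With $\phi_\delta$ from Lemma~\ref{lem:profile}, put
\[
 F^\delta(x):=\Phi(\phi_\delta(x),f_0(x)).
\]
The maps $\Phi(\lambda\phi_\delta,f_0)$, $0\le\lambda\le1$, show that $F^\delta\in\alpha$.

For $t\le\delta$, Poincar\'e's inequality and Lemma~\ref{lem:profile}(i) give $\osc(F^\delta;x,t)\le C\Lambda(\eta+\delta)$. For $t\ge\delta$ we use $|F^\delta-f_0|\le\Lambda\phi_\delta$ and get $\osc(F^\delta;x,t)\le Ct+C\Lambda\eta$. Here $C$ depends only on $M$ and $f_0$. Fix $\eta$ with $C\Lambda\eta\le1/(2j)$. Then $F^\delta$ satisfies (i) for all small $\delta$.

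It remains to show that $F^\delta$ satisfies (ii) for all small $\delta$. If not, then along a sequence $\delta\to0$ there are $N$-valued maps $g_\delta$ such that $h_\delta=g_\delta-F^\delta$ satisfies
\[
 |h_\delta|_{s,p}\le j,\qquad\fint_M|h_\delta|>2/j .
\]
The $h_\delta$ are uniformly bounded, so by (F1) a subsequence converges in $L^1$ to some $h$ with $\fint_M|h|\ge2/j$.

Fix $\lambda\in[0,1]$ and $\rho>0$, and let
\[
 G_\delta:=\bigl(\dist(\Phi(\lambda,f_0)+h_\delta,N)-\Lambda\rho\bigr)_+ .
\]
Since $F^\delta+h_\delta\in N$, the function $G_\delta$ vanishes almost everywhere on $Z_\delta$. It converges in $L^1$ to the function $G$ defined in the same way with $h$. Thus $\int_{Z_\delta}G\to0$, and Lemma~\ref{lem:profile}(ii) gives $G=0$ almost everywhere.

Let $\rho\to0$ and let $\lambda$ range over the rationals. We find that, for almost every $x$, $\Phi(\lambda,f_0(x))+h(x)\in N$ for all rational $\lambda\in[0,1]$, and hence for all $\lambda\in[0,1]$. By Lemma~\ref{lem:sweep}, $|h|\le1/j$ almost everywhere. This is a contradiction.
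\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, it suffices to show that $\omega(\alpha,\beta)\le\Dist(\E_\alpha,\E_\beta)^p$. We may assume that the right side is finite.

Let $F_j\in\alpha$ be given by Proposition~\ref{prop:pinning}. There are smooth $g_j\in\beta$ with
\[
 |g_j-F_j|_{s,p}^p\le\Dist(\E_\alpha,\E_\beta)^p+1/j .
\]
Along a subsequence, the left side converges to some $L\le\Dist(\E_\alpha,\E_\beta)^p$. By Proposition~\ref{prop:pinning}, condition \eqref{eq:flat} holds and $g_j-F_j\to0$ in $L^1$. Let $b_1,\dots,b_I$ be the profiles from Proposition~\ref{prop:bubbling}. Lemma~\ref{lem:punctured}, Proposition~\ref{prop:closing} and \eqref{eq:sum} give, in turn,
\[
 \omega(\alpha,\beta)\le\sum_{i=1}^Ie(\langle b_i\rangle)\le\sum_{i=1}^IE(b_i)\le L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
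Inserting a bubble of degree $d$ adds $d$ to the degree. So the formula follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:e}(i). The upper bound on $e_{n,p}$ follows from Lemma~\ref{lem:e}(i) and (ii).

For the lower bound, let $b$ be a bubble of degree $d$ based at $y$. If $p\le n$, the Jacobian formula for the degree and the Gagliardo--Nirenberg inequality (see \cite{BM01} for fractional $s$) give
\[
 n^{n/2}|\Sph^n||d|\le\int_{\R^n}|Db|^n\le C\|b-y\|_{L^\infty}^{n-p}E(b).
\]
If $p>n$, we use the estimate of Bourgain, Brezis and Mironescu \cite{BBM05}:
\[
 |\deg u|\le C_{n,p}\int_{\Sph^n}\int_{\Sph^n}\frac{|u(x)-u(x')|^p}{|x-x'|^{2n}}\dd x\dd x'
\]
for smooth $u:\Sph^n\to\Sph^n$. The double integral is invariant under stereographic projection, so $|d|\le C_{n,p}E(b)$.
\end{proof}

\begin{remark}\label{rem:norms}
Using the geodesic distance in \eqref{eq:energy} affects none of the proofs. One may also add lower order terms to $|\cdot|_{s,p}$, as in \cite{BMS16}. The lower bound then holds a fortiori. The upper bound persists because, in Lemma~\ref{lem:insertion}, $g_r-f\to0$ in $W^{l,p}$ for every integer $0\le l<s$.
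\end{remark}

\section{Failure of linearity and of symmetry}\label{sec:sharp}

\subsection{Strict subadditivity}
Here $p=2$, $n=2k\ge4$ and $N=\Sph^n$. We write $e=e_{n,2}$ and $P=(-\Delta)^k$, and we identify $\langle u\rangle$ with its degree. Call a function \emph{regular} if it is smooth on the sphere $\R^n\cup\{\infty\}$. For every M\"obius transformation $\iota$ one has the classical identity $P(u\circ\iota)=|\det D\iota|\,(Pu)\circ\iota$. A regular $u$ therefore satisfies
\begin{equation}\label{eq:decay}
 |D^l(u-u(\infty))|\le C_l(1+|x|)^{-l-1},\qquad|Pu|\le C(1+|x|)^{-2n}.
\end{equation}
On regular functions, the bilinear form $E(u,v):=\int D^ku\cdot D^kv=\int Pu\cdot v$ is M\"obius invariant.

\begin{lemma}\label{lem:regular}
Let $u:\R^n\to\Sph^n$ have finite energy, and assume that $E(u)=e(\langle u\rangle)$. Then $u$ is regular and $Pu=\mu u$ for a scalar function $\mu$.
\end{lemma}

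\begin{proof}
For $\varphi\in C_c^\infty(\R^n;\R^{n+1})$ and small $t$, the map $\Pi(u+t\varphi)$ has the same class as $u$. By Proposition~\ref{prop:closing} its energy is at least $E(u)$. Thus $u$ is a weakly extrinsic $k$-polyharmonic map in dimension $2k$. Such maps are smooth, by a theorem of Gastel and Scheven \cite{GS09}. The Euler--Lagrange equation says that $Pu$ is parallel to $u$.

Let $\iota(x)=x/|x|^2$. For any $v:\R^n\to\Sph^n$ of finite energy, Proposition~\ref{prop:closing}, the invariance of $E$ on bubbles and lower semicontinuity give $E(v\circ\iota)\le E(v)$. Since $\iota$ is an involution, equality holds. The map $\Pi(u\circ\iota+t\varphi)\circ\iota$ is uniformly close to $u$, so
\[
 E(\Pi(u\circ\iota+t\varphi))\ge e(\langle u\rangle)=E(u\circ\iota).
\]
Hence $u\circ\iota$ is also weakly polyharmonic, and therefore smooth.
\end{proof}

The following gluing is modelled on an argument of Brezis and Coron \cite{BC83}. In dimension two their gain in energy requires a bubble whose orientation is opposite to that of a conformal background. In higher dimensions the same orientation works.

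\begin{lemma}\label{lem:gluing}
If $u$ is as in Lemma~\ref{lem:regular} and is not constant, then $e(2\langle u\rangle)<2E(u)$.
\end{lemma}

\begin{proof}
After a translation, $A:=Du(0)\ne0$. Put $y=u(0)$. Let $O$ be the reflection in the hyperplane orthogonal to an eigenvector of $A^TA$ for its smallest eigenvalue. Since $n\ge3$, we have $\tr(A^TAO)>0$. For small $\lambda>0$, the map $\iota_\lambda(x)=\lambda Ox/|x|^2$ is an orientation-preserving M\"obius involution. Let
\[
 v:=u\circ\iota_\lambda,\qquad z:=u+v-y,\qquad\phi:=(u-y)\cdot(v-y),
\]
so that $|z|^2=1+2\phi$. With $\rho=\lambda+|x|$, the bounds \eqref{eq:decay} for $u$ and $u\circ\iota_1$ give, for $0\le l\le k$,
\[
 |D^l(u-y)|\le\frac{C\rho^{1-l}}{1+|x|},\qquad|D^l(v-y)|\le\frac{C\lambda}{\rho^{l+1}},\qquad|D^lz|\le\frac C{\rho^{l}} .
\]
Consequently, $\phi$ and $\psi:=1-(1+2\phi)^{-1/2}$ satisfy
\[
 |D^l\phi|+|D^l\psi|\le\frac{C\lambda\rho^{-l}}{1+|x|},\qquad\psi=\phi+O(\lambda^2).
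\]

The map $w:=z/|z|=z-\psi z$ is regular. It is uniformly close to $u$ on $\{|x|\ge\sqrt\lambda\}$, where $v$ is close to $y$. It is uniformly close to $v$ on $\{|x|\le\sqrt\lambda\}$, where $u$ is close to $y$. So $w$ has degree $2\langle u\rangle$. We expand
\[
 E(w)=E(z)-2E(z,\psi z)+E(\psi z).
\]
Let $X:=E(u,v)=\int\mu\,u\cdot(v-y)$. Then $E(z)=2E(u)+2X$, and
\[
 E(\psi z)\le C\lambda^2\int_{\R^n}\rho^{-n}(1+|x|)^{-2}\dd x\le C\lambda^2\log\frac1\lambda .
\]
The involution $\iota_\lambda$ exchanges $u$ and $v$ and preserves $\psi z$. Hence
\[
 E(z,\psi z)=2E(u,\psi z)=2\int\mu\,(u\cdot z)\,\psi .
\]
Now $u\cdot z=1+u\cdot(v-y)$ and $\phi=u\cdot(v-y)+\frac12|v-y|^2$. Since $|v-y|\le C\lambda/|x|$, it follows that
\[
 (u\cdot z)\psi=u\cdot(v-y)+O\bigl(\lambda^2(1+|x|^{-2})\bigr).
\]
By \eqref{eq:decay}, $E(z,\psi z)=2X+O(\lambda^2)$. Altogether,
\[
 E(w)=2E(u)-2X+o(\lambda).
\]

Finally, $P\log(1/|x|)$ is a positive multiple $\gamma_n$ of the Dirac mass at the origin, and $x/|x|^2=\nabla\log|x|$. Dominated convergence and integration by parts give
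\[
 \frac X\lambda\to\int_{\R^n}Pu\cdot\frac{AOx}{|x|^2}\dd x=\gamma_n\tr(A^TAO)>0 .
\]
So $E(w)<2E(u)$ for small $\lambda$, and Proposition~\ref{prop:closing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $M=\Sph^n$ and $F_j\equiv y$. By Lemma~\ref{lem:insertion} there are smooth maps $g_j$ of degree $d$ with $g_j\to y$ in $L^1$ and $|g_j-y|_{k,2}^2\to e(d)$. Proposition~\ref{prop:bubbling} and Lemma~\ref{lem:punctured} yield nonconstant profiles $b_1,\dots,b_I$, of degrees $d_i$, with $d=\sum_i\pm d_i$. In particular, $I\ge1$. By Lemma~\ref{lem:e}, Proposition~\ref{prop:closing} and \eqref{eq:sum},
\[
 e(d)\le\sum_ie(d_i)\le\sum_iE(b_i)\le e(d).
\]
Hence $E(b_i)=e(d_i)$ for each $i$, and Lemma~\ref{lem:gluing} gives
\[
 e(2d)\le\sum_ie(2d_i)<2\sum_iE(b_i)=2e(d).\qedhere
\]
\end{proof}

\subsection{The endpoint $p=1$}
For $p=1$, moving the base point of a bubble costs energy, and this can destroy the symmetry.

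\begin{proposition}\label{prop:asymmetric}
Let $p=1$ and $M=\Sph^n$, $n\ge2$. There are a closed hypersurface $N\subset\R^{2n+1}$ and classes $\alpha,\beta$ with $\Dist(\E_\beta,\E_\alpha)<\Dist(\E_\alpha,\E_\beta)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\overline B_1\subset\R^{2n+1}$ be the unit sphere, smoothly flattened in a small cap so that it contains a flat disc with center $q$. Choose an orthonormal basis $(v_i)$ with all $\pm v_i$ outside the cap. Let $K$ be the connected sum of a flat unit disc with a small embedded copy of $\Sph^n\times\Sph^n$. For small $\eps$, replace the flat disc of radius $\eps$ around $q$ by $K_\eps=q+\eps K$. This gives a simply connected hypersurface $N_\eps\subset\overline B_1$. Let $\alpha$ be the trivial class and $\beta$ the class of the first factor $\Sph^n$ in $K_\eps$. As $N_\eps\setminus K_\eps$ is contractible, every continuous map in $\beta$ meets $K_\eps$.

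Every point of $K$ is the base point of a $K$-valued bubble of class $-\beta$ whose energy is at most a constant $C$. Indeed, fix one such bubble and transport it along paths that are uniformly bounded in $C^n$, as in the proof of Lemma~\ref{lem:e}. After scaling $K$ to $K_\eps$, these energies are at most $C\eps$. For a smooth $f\in\beta$, apply Lemma~\ref{lem:insertion} at a point $a$ with $f(a)\in K_\eps$. By density, $\Dist(\E_\beta,\E_\alpha)\le C\eps$.

Now fix a smooth $f:\Sph^n\to\Sigma\setminus\{q\}$ whose image contains all $\pm v_i$. For small $\eps$ it belongs to $\alpha$, and its image has distance at least $c>0$ from $K_\eps$, with $c$ independent of $\eps$. Let $g\in\beta$ be smooth, let $h=g-f$, and let $\bar h$ be the mean of $h$. The embedding $W^{n,1}(\Sph^n)\subset C(\Sph^n)$ and Poincar\'e's inequality give $\|h-\bar h\|_{L^\infty}\le C|h|_{n,1}$. Since $|g|\le1$,
\[
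 1+|\bar h\cdot v_i|\le\max_\pm|\pm v_i+\bar h|\le1+C|h|_{n,1}\quad\text{for all }i .
\]
Thus $\|h\|_{L^\infty}\le C'|h|_{n,1}$. On the other hand, $g$ meets $K_\eps$, so $\|h\|_{L^\infty}\ge c$. Hence $\Dist(\E_\alpha,\E_\beta)\ge c/C'$, and $N=N_\eps$ has the required property for small $\eps$.
\end{proof}

\end{document}
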